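\documentclass[11pt,leqno,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oQ}{\mathbb{Q}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\hp}{\widehat p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\kop}[1]{\medskip\noindent{\bf #1.}}
\begin{document}

\begin{center}
{\large\bf AN ELEMENTARY PROOF OF THE RANK CRITERION\\[1mm]
FOR LIE ALGEBRA WEIGHT SYSTEMS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

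\noindent
{\small
{\bf Abstract.}
Schrijver characterized the weight systems on multiloop chord diagrams that come
from representations of metrized Lie algebras by a bound on the ranks of their
connection matrices. We give a short proof that needs neither invariant theory nor
the characters of the symmetric group. Apart from linear algebra, it uses only the
Cauchy--Schwarz inequality, Maschke's theorem, and the weak Nullstellensatz.

We also point out that the criterion must require the value on the vertexless loop
to be nonnegative, and we determine what happens when this value is negative.
}

\section{Introduction}

This section describes the result and the method, assuming some acquaintance with
weight systems (cf.\ [3]). All definitions are given in Section 2.

By a construction of Bar-Natan [2] and Kontsevich [10], a representation $\rho$ of
a metrized Lie algebra $\g$ gives a weight system $\varphi_\g^\rho$ on multiloop
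chord diagrams. Schrijver [12] showed that these weight systems can be recognized
from their connection matrices $M_{f,k}$, a tool going back to Freedman, Lov\'asz,
and Schrijver [9] and Szegedy [14]. If $\bigcirc$ denotes the vertexless loop, the
criterion is
\begin{equation}\label{crit}
f(\bigcirc)\text{ is a nonnegative real, and }
\rank(M_{f,k})\le f(\bigcirc)^{2k}\text{ for all }k.
\end{equation}
Moreover, $\rho$ can then be taken faithful and completely reducible, and
\eqref{crit} also characterizes the weight systems that are partition functions
$p_R$ of a tensor $R\in S^2(\gl(n))$. We give a new proof of all of this.

One correction is needed. The December 2014 arXiv version of [12] asks only that
$f(\bigcirc)$ be real. In that form the statement is false: the weight system
$(-1)^{\text{number of Wilson loops}}$ has connection matrices of rank 1, but its
value on $\bigcirc$ is $-1$, which is not a dimension. (Nonnegativity is used
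tacitly in Claim 3 of [12].) At the end of Section 3 we show that this sign is the
only obstruction, so that every real value of $f(\bigcirc)$ is covered.

The proof in [12] first shows that certain quotient algebras of tangles are
semisimple and that their nonzero idempotents have positive integer trace. This
rests on a rank computation in [11], made with Schur--Weyl duality and the hook
formula. It continues, following Draisma et al.\ [8], with the first and second
fundamental theorems of invariant theory, the Reynolds operator, and the
Nullstellensatz, and it ends with the closed orbit theorem. The invariant-theoretic
part was extended to general tensors by Schrijver [13]; see also Derksen and
Makam [7]. Recently, Whistler [15] characterized all graph parameters of
exponentially bounded edge-connection rank, by combining the semisimplicity argument
of [11] with Deligne's theorem on tensor categories [6].

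The proof below has three steps.
\begin{itemize}
\item One application of the Cauchy--Schwarz inequality bounds the trace of any
linear combination of tangles whose powers have bounded traces. It follows that
$n:=f(\bigcirc)$ is an integer, and that $f$ respects all linear relations among the
permutations of the factors of $(\oC^n)^{\otimes k}$. We never need to know what
these relations are (Claims 1--3).
\item We write down a linear function on the polynomial ring in the entries of $R$
that is 1 on the constant 1 and that vanishes on the ideal of all equations to be
solved. So these equations, including the 4T equation, have a common solution
(Claims 4 and 5).
\item Taking $\dim\g$ minimal yields a faithful and completely reducible
representation.
\end{itemize}

Several ingredients are borrowed. From [11] and [12] we take the algebra of tangles,
the matrix $N$ in Claim 1, and the idea of showing that idempotents of trace 0 are
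negligible. The use of the Nullstellensatz comes from [8], and the passage to
diagonal blocks in the last step occurs in [12] as a limit in an orbit. A statement
like Claim 5 is proved in [13] by invariant theory. Inequality \eqref{cs} is well
known (cf.\ Alon [1]). The perturbation in Claim 2 imitates the usual proof that a
unital functional of norm 1 on a $C^*$-algebra is positive. Deducing integrality from
the signs of binomial coefficients is a device from Deligne [5], and equations like
\eqref{Q} underlie the Weingarten calculus of Collins and \'Sniady [4]. What we
believe to be new is the use of \eqref{cs} in Claims 1 and 2, and the direct
construction in Claim 4. No result of the papers just cited is assumed.

\section{Preliminaries}

\kop{Multiloop chord diagrams and tangles}
A {\em $k$-tangle} is a finite graph with directed edges and undirected edges, the
latter called {\em chords}. It has $k$ {\em roots} and $k$ {\em sinks}, both labeled
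$1,\dots,k$. A root meets only one edge, which leaves it, and a sink meets only one
edge, which enters it. Any other vertex $v$ meets one entering edge $v^-$, one leaving
edge $v^+$ (possibly equal to $v^-$), and one chord, whose other end is different from
$v$. Vertexless directed loops $\bigcirc$ may occur as components, and count as
directed edges. Directed cycles, vertexless or not, are {\em Wilson loops}.
Let $\TT_k$ be the set of $k$-tangles, up to isomorphism. The elements of
$\CC:=\TT_0$ are the {\em multiloop chord diagrams}.

We use three operations, extended bilinearly to the spaces $\oC\TT_k$ of formal
linear combinations. (Functions on $\TT_k$ are extended linearly.)
For $S,T\in\TT_k$, the $k$-tangle $ST$ is made by gluing each sink of $S$ to the
equally labeled root of $T$, merging the two edges there into one. If we also glue the
sinks of $T$ to the roots of $S$, we get the diagram $S\cdot T\in\CC$. For $S\in\TT_k$
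and $T\in\TT_l$, the disjoint union, with the labels of $T$ raised by $k$, is
$S\sqcup T\in\TT_{k+l}$.

A permutation $\pi\in S_k$ is identified with the chordless $k$-tangle having an edge
from root $i$ to sink $\pi(i)$ for each $i$. Composing permutations from left to
right, the group algebra $\oC S_k$ becomes a subalgebra of the associative algebra
$\oC\TT_k$, with the same unit $\one$.

Let $K$ be the 2-tangle formed by directed paths from root $i$ to sink $i$ ($i=1,2$)
and one chord joining them, and put $K_m:=K^{\sqcup m}$. Any diagram with $m$ chords
consists of $K_m\cdot\pi$, for some $\pi\in S_{2m}$, and some vertexless loops.

\kop{Weight systems and connection matrices}
Let $t_{ab}$ be the 3-tangle formed by directed paths from root $i$ to sink $i$
($i=1,2,3$) and one chord joining paths $a$ and $b$. The {\em 4T element} is
\[
\tau_4:=t_{12}(t_{13}+t_{23})-(t_{13}+t_{23})t_{12}.
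\]
For $f:\CC\to\oC$, the {\em connection matrix} $M_{f,k}$ is the $\TT_k\times\TT_k$
matrix with entries $f(S\cdot T)$. Its null space
\[
\II_k:=\{x\in\oC\TT_k\mid f(x\cdot T)=0\text{ for all }T\in\TT_k\}
\]
has codimension $\rank(M_{f,k})$. We call $f$ a {\em weight system} if $\tau_4\in\II_3$
and $f$ is {\em multiplicative}, that is, $f(\emptyset)=1$ and
$f(C\sqcup D)=f(C)f(D)$ for $C,D\in\CC$.
For $x\in\oC\TT_k$ put $\vartheta(x):=f(x\cdot\one)$. Then
$f(x\cdot y)=\vartheta(xy)=\vartheta(yx)$.

\kop{Some notation and linear algebra}
We write $\oZ_+:=\{0,1,2,\dots\}$, $[n]:=\{1,\dots,n\}$, and $0^0:=1$. The number of
cycles of a permutation $\pi$ is $o(\pi)$. By induction on $m$ (make $m$ a fixed
point, or insert it after one of the other elements),
\begin{equation}\label{cyc}
\sum_{\pi\in S_m}t^{o(\pi)}=t(t+1)\cdots(t+m-1).
\end{equation}
Every complex square matrix $N$ satisfies
\begin{equation}\label{cs}
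|\tr N|^2\le\rank(N)\sum_{i,j}|N_{i,j}|^2.
\end{equation}
This is the Cauchy--Schwarz inequality applied to $\tr N=\tr(PN)$, where $P$ is the
orthogonal projection onto the column space of $N$, since
$\sum_{i,j}|P_{i,j}|^2=\rank(N)$.

Let $\gl(n)$ be the Lie algebra of complex $n\times n$ matrices. We regard elements of
$\gl(n)^{\otimes k}$ as $[n]^k\times[n]^k$ matrices. The symmetric tensors in
$\gl(n)^{\otimes2}$ form the space $S^2(\gl(n))$. By diagonalization of quadratic
forms, each $R\in S^2(\gl(n))$ equals $\sum_{i=1}^rb_i\otimes b_i$ for some linearly
independent $b_1,\dots,b_r$, where $r$ is the rank of $R$ as a tensor.

\kop{Partition functions}
Let $T\in\TT_k$ have chords $v_1v_2,\dots,v_{2m-1}v_{2m}$. Define a linear map
$\Phi_T:\gl(n)^{\otimes2m}\to\gl(n)^{\otimes k}$ by
\[
\Phi_T(Y)_{\mathbf i,\mathbf j}:=\sum_\kappa
Y_{(\kappa(v_1^-),\dots,\kappa(v_{2m}^-)),\,(\kappa(v_1^+),\dots,\kappa(v_{2m}^+))}.
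\]
Here $\kappa$ runs over the colorings of the directed edges by $[n]$ in which the edges
at the roots get the colors $\mathbf i\in[n]^k$ and those at the sinks get the colors
$\mathbf j\in[n]^k$. For $R\in S^2(\gl(n))$, the {\em partition function} is
\[
\hp_R(T):=\Phi_T(R^{\otimes m}).
\]
By the symmetry of $R$, it does not depend on the numbering of the $v_i$. Its
restriction to $\CC$ is written $p_R$. The definition gives $p_R(\bigcirc)=n$,
$\hp_R(K)=R$, and
\begin{equation}\label{rules}
\begin{aligned}
&\hp_R(ST)=\hp_R(S)\hp_R(T),\qquad \hp_R(S\sqcup T)=\hp_R(S)\otimes\hp_R(T),\\
&p_R(S\cdot T)=\tr(\hp_R(S)\hp_R(T)).
\end{aligned}
\end{equation}
If $R=\sum_{i=1}^rb_i\otimes b_i$ (with any $b_i\in\gl(n)$), then expanding
$R^{\otimes m}$ gives, for $C\in\CC$,
\begin{equation}\label{traces}
p_R(C)=\sum_\psi\prod_W\tr\Big(\prod_{v\in W}b_{\psi(v)}\Big).
\end{equation}
Here $\psi$ colors the chords by $[r]$, $\psi(v)$ is the color of the chord at $v$,
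$W$ runs over the Wilson loops, and the inner product is taken in the order of $W$.

For $x\in\oC S_k$, the matrix $\widehat x:=\hp_R(x)$ does not depend on $R$. If
$\pi\in S_k$, then $\widehat\pi$ permutes the factors of $(\oC^n)^{\otimes k}$, and
$\tr\widehat\pi=n^{o(\pi)}$. The algebra $\BB_k:=\{\widehat x\mid x\in\oC S_k\}$
contains with each $Y$ its conjugate transpose $Y^*$, and $\tr(YY^*)>0$ if $Y\neq0$.
Hence
\begin{equation}\label{nondeg}
\text{the bilinear form $\tr(YZ)$ is nondegenerate on $\BB_k$.}
\end{equation}

\kop{Weight systems and Lie algebras}
Lie algebras and representations are complex and finite-dimensional. A Lie algebra
$\g$ is {\em metrized} if it comes with a nondegenerate symmetric bilinear form such
that $\langle[x,y],z\rangle=\langle x,[y,z]\rangle$ for all $x,y,z$. Given an
orthonormal basis $b_1,\dots,b_r$ and a representation $\rho:\g\to\gl(n)$, put
\[
R(\g,\rho):=\sum_{i=1}^r\rho(b_i)\otimes\rho(b_i)
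\quad\text{and}\quad\varphi_\g^\rho:=p_{R(\g,\rho)}.
\]
The following is due to Bar-Natan (cf.\ [2], [12]). We include the proof.

\begin{lemma}
Each $R=R(\g,\rho)$ satisfies $\hp_R(\tau_4)=0$. Conversely, if $R\in S^2(\gl(n))$
has rank $r$ and $\hp_R(\tau_4)=0$, then $R=R(\g,\rho)$ for some metrized Lie algebra
$\g$ of dimension $r$ and some representation $\rho$.
\end{lemma}

\begin{proof}
For $R=\sum_ib_i\otimes b_i$ we have $\hp_R(\tau_4)=\sum_jD_j\otimes b_j$, where
\[
D_j:=\sum_i\big([b_i,b_j]\otimes b_i+b_i\otimes[b_i,b_j]\big).
\]
If the $b_i$ are an orthonormal basis of a Lie algebra with a symmetric bilinear form,
the coefficient of $b_l\otimes b_i$ in $D_j$ is
$\langle[b_i,b_j],b_l\rangle-\langle b_i,[b_j,b_l]\rangle$. So all $D_j$ vanish if and
only if the form is a metric. Applying $\rho\otimes\rho$ gives the first assertion.

For the second, take $b_1,\dots,b_r$ linearly independent, with span $\g$. Then all
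$D_j$ vanish. Hence $\sum_i[b_i,b_j]\otimes b_i\in\g\otimes\gl(n)$, and so
$[b_i,b_j]\in\g$ for all $i,j$. Thus $\g$ is a Lie algebra, metrized by declaring the
$b_i$ orthonormal. Let $\rho$ be the inclusion.
\end{proof}

\section{Theorem and proof}

\begin{theorem}[Schrijver {[12]}]
For a weight system $f:\CC\to\oC$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $f=\varphi_\g^\rho$, where $\rho$ is a faithful and completely reducible
representation of a metrized Lie algebra $\g$;
\item[\rm(ii)] $f=\varphi_\g^\rho$, where $\rho$ is a representation of a metrized
Lie algebra $\g$;
\item[\rm(iii)] $f=p_R$, where $n\in\oZ_+$ and $R\in S^2(\gl(n))$;
\item[\rm(iv)] $f(\bigcirc)$ is a nonnegative real, and
$\rank(M_{f,k})\le f(\bigcirc)^{2k}$ for all $k\in\oZ_+$.
\end{itemize}
\end{theorem}

\noindent{\bf Proof.}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii) hold by definition. If $f=p_R$,
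then $f(\bigcirc)=n$, and by \eqref{rules} the matrix $M_{f,k}$ factors through the
$n^{2k}$-dimensional space $\gl(n)^{\otimes k}$. So (iii)$\Rightarrow$(iv).
We prove (iv)$\Rightarrow$(ii) and then (ii)$\Rightarrow$(i).

Assume (iv), and put $n:=f(\bigcirc)$, for the moment only a nonnegative real.
Then $\vartheta(\pi)=n^{o(\pi)}$ for $\pi\in S_k$, and in particular
$\vartheta(\one)=n^k$.

\begin{claim}
If $x\in\oC\TT_k$ and the sequence $\vartheta(x),\vartheta(x^2),\dots$ is bounded,
then $|\vartheta(x)|\le n^k$.
\end{claim}

\begin{proof}
Choose an integer $b\ge1$ with $|\vartheta(x^j)|^2\le b$ for all $j\geq1$. For
$\pi\in S_m$, let $P_\pi\in S_{km}$ permute $m$ consecutive blocks of $k$ labels
according to $\pi$. Consider the $S_m\times S_m$ matrix $N$ with
\[
N_{\pi,\sigma}:=f\big((x^{\sqcup m}P_\pi)\cdot P_{\sigma^{-1}}\big)
=\prod_c\vartheta(x^{|c|}),
\]
where $c$ runs over the cycles of $\pi\sigma^{-1}$. The second equality holds because
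the gluing strings the copies of $x$ together along these cycles, and $f$ is
multiplicative. The first expression shows that
$\rank(N)\le\rank(M_{f,km})\le n^{2km}$. The second shows that
$\tr N=m!\,\vartheta(x)^m$ and, with \eqref{cyc}, that
\[
\sum_{\pi,\sigma}|N_{\pi,\sigma}|^2\le m!\sum_{\pi\in S_m}b^{o(\pi)}
=m!^2\binom{m+b-1}{b-1}\le m!^2(m+1)^b.
\]
So \eqref{cs} gives $|\vartheta(x)|^{2m}\le n^{2km}(m+1)^b$. Take $2m$-th roots and let
$m\to\infty$.
\end{proof}

\begin{claim}
Let $e\in\oC\TT_k$ be an idempotent with $\vartheta(e)$ real. Then $\vartheta(e)\ge0$,
and if $\vartheta(e)=0$, then $e\in\II_k$.
\end{claim}

\begin{proof}
Let $T\in\TT_k$ and $y:=eTe$, so that $\vartheta(y)=f(e\cdot T)$. As $\II_k$ has finite
codimension, it contains $q(y)$ for some nonzero polynomial $q$. Then
$\vartheta(q(y)y^j)=0$ for all $j$. So the numbers $\vartheta(y^j)$ obey a linear
recurrence, and hence grow at most exponentially.

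For $\varepsilon\in\oC$, the element $x:=\one-e+\varepsilon y$ has powers
$x^j=\one-e+\varepsilon^jy^j$. So Claim 1 applies to $x$ for all sufficiently small
$\varepsilon$, and gives
\[
|n^k-\vartheta(e)+\varepsilon f(e\cdot T)|\le n^k.
\]
Taking $\varepsilon=0$ shows $\vartheta(e)\ge0$. If $\vartheta(e)=0$, then
$f(e\cdot T)=0$, as otherwise we could make $\varepsilon f(e\cdot T)$ a positive real.
\end{proof}

By \eqref{cyc} with $t=-n$, the idempotent $e=k!^{-1}\sum_{\pi\in S_k}\sgn(\pi)\pi$ has
$\vartheta(e)=\binom nk$. If $n$ were not an integer, this would be negative for
$k=\lfloor n\rfloor+2$. Hence $n\in\oZ_+$. From now on we work in $\gl(n)$ for this $n$,
so that $\vartheta(x)=\tr\widehat x$ for $x\in\oC S_k$.

\begin{claim}
If $x\in\oC S_k$ and $\widehat x=0$, then $x\in\II_k$.
\end{claim}

\begin{proof}
By Maschke's theorem, the kernel of the homomorphism $\oC S_k\to\BB_k$ equals
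$(\oC S_k)e$ for some idempotent $e$. As $\vartheta(e)=\tr\widehat e=0$, Claim 2 gives
$e\in\II_k$. Since $x=xe$, we get $f(x\cdot T)=f(e\cdot(Tx))=0$ for all $T\in\TT_k$.
\end{proof}

Let $\OO$ be the ring of polynomial functions on $S^2(\gl(n))$, and let $X$ be the
generic element of $S^2(\gl(n))$. Thus the entries of $X$ are the variables of $\OO$,
with $X_{(i,i'),(j,j')}=X_{(i',i),(j',j)}$, and each $\hp_X(T)$ is a matrix over $\OO$.
Linear functions $\OO\to\oC$ are applied to matrices entrywise.

\begin{claim}
There is a linear function $L:\OO\to\oC$ with $L(1)=1$ such that $L(\hp_X(\tau))=0$
for all $k$ and all $\tau\in\II_k$.
\end{claim}

\begin{proof}
Fix $m$. By Claim 3, $\widehat x\mapsto f(K_m\cdot x)$ is a well-defined linear function
on $\BB_{2m}$. So by \eqref{nondeg} there is a unique $Q_m\in\BB_{2m}$ with
\begin{equation}\label{Q}
\tr(Q_m\widehat\pi)=f(K_m\cdot\pi)\quad\text{for all }\pi\in S_{2m}.
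\end{equation}
We want to define $L$ by
\begin{equation}\label{L}
L(X^{\otimes m})=Q_m\quad\text{for all }m\in\oZ_+.
\end{equation}
The entries of $X^{\otimes m}$ are the monomials of degree $m$. Two positions carry the
same monomial only if they differ by a permutation $\eta\in S_{2m}$, applied to both the
row and the column index, that preserves the partition $\{1,2\},\dots,\{2m-1,2m\}$.
Any such $\eta$ satisfies $\eta^{-1}K_m\eta=K_m$. So
$\widehat\eta^{\,-1}Q_m\widehat\eta$ also solves \eqref{Q}, and hence equals $Q_m$.
Thus $Q_m$ has equal entries in the two positions, and \eqref{L} does define $L$.
Note that $L(1)=Q_0=f(\emptyset)=1$.

By \eqref{rules}, \eqref{Q}, and \eqref{L}, we have
$L(p_X(K_m\cdot\pi))=f(K_m\cdot\pi)$. A vertexless loop multiplies both sides by $n$.
Hence
\begin{equation}\label{closed}
L(p_X(C))=f(C)\quad\text{for all }C\in\CC.
\end{equation}

Next let $T\in\TT_k$ have $m$ chords. For $\pi\in S_{2m}$, the matrix
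$\Phi_T(\widehat\pi)$ is the partition function of the chordless tangle obtained from
$T$ by removing the chords and their ends, and joining the edge $v_i^-$ to the edge
$v_{\pi(i)}^+$ for each $i$. A chordless tangle is a permutation together with
vertexless loops, so $\Phi_T(\widehat\pi)\in\BB_k$. Therefore
\begin{equation}\label{inB}
L(\hp_X(T))=L(\Phi_T(X^{\otimes m}))=\Phi_T(Q_m)\in\BB_k.
\end{equation}

Now let $\tau\in\II_k$ and $Y:=L(\hp_X(\tau))$. By \eqref{inB}, $Y\in\BB_k$. By
\eqref{rules} and \eqref{closed},
$\tr(Y\widehat\pi)=L(p_X(\tau\cdot\pi))=f(\tau\cdot\pi)=0$ for all $\pi\in S_k$.
So $Y=0$, by \eqref{nondeg}.
\end{proof}

\begin{claim}
There is an $R\in S^2(\gl(n))$ with $\hp_R(\tau)=0$ for all $k$ and all $\tau\in\II_k$.
\end{claim}

\begin{proof}
Let $J\subseteq\OO$ be the linear span of the entries of all matrices $\hp_X(\tau)$ with
$k\in\oZ_+$ and $\tau\in\II_k$. If $\tau\in\II_k$, then $\tau\sqcup K\in\II_{k+2}$.
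Indeed, for $U\in\TT_{k+2}$ we have $(\tau\sqcup K)\cdot U=\tau\cdot U'$, where
$U'\in\TT_k$ arises by gluing $K$ to the last two roots and sinks of $U$. Since
$\hp_X(\tau\sqcup K)=\hp_X(\tau)\otimes X$, the space $J$ is closed under multiplication
by the variables. So $J$ is an ideal. By Claim 4, $1\notin J$. By the Nullstellensatz,
the polynomials in $J$ have a common zero $R$.
\end{proof}

Take $R$ as in Claim 5. For each $C\in\CC$, multiplicativity gives
$C-f(C)\emptyset\in\II_0$, and so $p_R(C)=f(C)$. As $\tau_4\in\II_3$, we also have
$\hp_R(\tau_4)=0$. Now the Lemma gives (ii).

Finally, assume (ii), and choose $\g$ and $\rho$ with $f=\varphi_\g^\rho$ and with
$\dim\g$ as small as possible. In a basis adapted to a composition series, the matrices
$\rho(x)$ are block triangular. Replacing the off-diagonal blocks by 0 gives a
completely reducible representation, and does not change the trace of any product of
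these matrices. So by \eqref{traces} we may assume that $\rho$ is completely reducible.
If $\rho$ were not faithful, then $R(\g,\rho)\in\rho(\g)\otimes\rho(\g)$ would have rank
less than $\dim\g$. By the two parts of the Lemma, the same tensor would then come from a
metrized Lie algebra of smaller dimension, contrary to our choice. This proves (i).
\hfill\rule{4pt}{8pt}

\kop{The sign of $f(\bigcirc)$}
Let $w(T)$ be the number of Wilson loops of a tangle $T$, and for $f:\CC\to\oC$ put
$f^-(C):=(-1)^{w(C)}f(C)$.

\begin{corollary}
A weight system $f$ has $f(\bigcirc)$ real and $\rank(M_{f,k})\le f(\bigcirc)^{2k}$ for
all $k$ if and only if $f$ or $f^-$ satisfies the conditions of the Theorem.
\end{corollary}

\begin{proof}
For $T\in\TT_k$, let $\pi_T\in S_k$ record at which sink the directed path from each
root ends, and put $s(T):=(-1)^{w(T)}\sgn(\pi_T)$. As
$w(S\cdot T)=w(S)+w(T)+o(\pi_S\pi_T)$, we have
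\[
f^-(S\cdot T)=(-1)^ks(S)s(T)f(S\cdot T).
\]
So $M_{f^-,k}$ and $M_{f,k}$ have the same rank. Moreover, $f^-$ is a weight system,
since it is multiplicative and $s=1$ on all four terms of $\tau_4$. As
$f^-(\bigcirc)=-f(\bigcirc)$, the assertion follows from the Theorem.
\end{proof}

The counterexample in Section 1 is $f^-$ for the constant weight system $f=1$.

\kop{Other fields}
As in [12], any algebraically closed field $F$ of characteristic 0 may take the place of
$\oC$, where in (iv) we read `rational' for `real'. The countably many values of $f$
generate a subfield of $F$ that embeds in $\oC$, and such an embedding preserves ranks.
This gives $n\in\oZ_+$, and Claim 3 for $x\in\oQ S_k$. As the matrices $\widehat\pi$ are
rational, Claim 3 and \eqref{nondeg} then hold over $F$. The rest of the proof is
unchanged.

\section*{References}
{\small
\begin{itemize}
\item[{[1]}] N. Alon, Perturbed identity matrices have high rank: proof and applications,
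{\em Combinatorics, Probability and Computing} 18 (2009) 3--15.

\item[{[2]}] D. Bar-Natan, On the Vassiliev knot invariants,
{\em Topology} 34 (1995) 423--472.

\item[{[3]}] S. Chmutov, S. Duzhin, J. Mostovoy,
{\em Introduction to Vassiliev Knot Invariants}, Cambridge University Press, 2012.

\item[{[4]}] B. Collins, P. \'Sniady, Integration with respect to the Haar measure on
unitary, orthogonal and symplectic group,
{\em Communications in Mathematical Physics} 264 (2006) 773--795.

\item[{[5]}] P. Deligne, Cat\'egories tannakiennes, in:
{\em The Grothendieck Festschrift, Vol.\ II}, Birkh\"auser, 1990, pp.\ 111--195.

\item[{[6]}] P. Deligne, Cat\'egories tensorielles,
{\em Moscow Mathematical Journal} 2 (2002) 227--248.

\item[{[7]}] H. Derksen, V. Makam, Invariant theory and wheeled PROPs, 2019,
arXiv:1909.00443.

\item[{[8]}] J. Draisma, D. Gijswijt, L. Lov\'asz, G. Regts, A. Schrijver,
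Characterizing partition functions of the vertex model,
{\em Journal of Algebra} 350 (2012) 197--206.

\item[{[9]}] M.H. Freedman, L. Lov\'asz, A. Schrijver, Reflection positivity, rank
connectivity, and homomorphisms of graphs,
{\em Journal of the American Mathematical Society} 20 (2007) 37--51.

\item[{[10]}] M. Kontsevich, Vassiliev's knot invariants,
{\em Advances in Soviet Mathematics} 16, Part 2 (1993) 137--150.

\item[{[11]}] A. Schrijver, Characterizing partition functions of the edge-coloring model
by rank growth, {\em Journal of Combinatorial Theory, Series A} 136 (2015) 164--173;
arXiv:1211.3561.

\item[{[12]}] A. Schrijver, Connection matrices and Lie algebra weight systems for
multiloop chord diagrams, {\em Journal of Algebraic Combinatorics} 42 (2015) 893--905;
arXiv:1412.6932.

\item[{[13]}] A. Schrijver, On traces of tensor representations of diagrams, 2015,
arXiv:1501.04945.

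\item[{[14]}] B. Szegedy, Edge coloring models and reflection positivity,
{\em Journal of the American Mathematical Society} 20 (2007) 969--988.

\item[{[15]}] W. Whistler, Mixed partition functions are exactly the graph parameters of
exponentially bounded edge-connection rank, 2026, arXiv:2607.27198.
\end{itemize}
}

\end{document}
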